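\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cLt}{\tilde{\mathcal{L}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\epsilon}
\newcommand{\Omt}{\tilde{\Omega}}
\newcommand{\Ot}{\tilde{O}}

\title{The Space Complexity of Logistic Loss via Second Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dexter, Drineas, and Khanna proved that approximating the logistic loss of $d$-dimensional data to
relative error $\eps$ takes $\Omt(d/\eps^2)$ bits, even when the complexity measure $\mu_\y(\X)$ is
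bounded. Their argument rests on the spectral lower bound of Li, Wang, and Woodruff for $\ell_1$
subspace sketches. We give a self-contained proof of about one page. Arbitrary bits are written
directly into the data matrix, a second difference of the absolute value reads off their sums over
slices of the Boolean cube, and Parseval's identity shows that these sums determine most of the bits.
The same method gives an $\Omt(d^2\mu/\eps^2)$ lower bound for data of complexity $\mu$, which matches
known coresets in all three parameters up to logarithmic factors.
\end{abstract}

\section{Introduction}\label{sec:intro}

Logistic regression is among the most widely used methods of binary classification, and it is often
run on data sets that are expensive to store. Given a matrix $\X\in\R^{n\times d}$ with rows
$\mathbf{x}_i^T$ and labels $\y\in\{-1,1\}^n$, it scores a parameter vector $\beta\in\R^d$ by the
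logistic loss
\[
  \cL(\beta)=\sum_{i=1}^n \ln\bigl(1+e^{-\y_i\mathbf{x}_i^T\beta}\bigr).
\]
The data can be discarded once we have a data structure $\cLt(\cdot)$ with
\begin{equation}\label{eq:approx}
  (1-\eps)\cL(\beta)\le \cLt(\beta)\le(1+\eps)\cL(\beta)
\end{equation}
for every $\beta$, because a minimizer of $\cLt$ then nearly minimizes $\cL$.

For least squares, $O(d^2)$ numbers determine the loss exactly. For logistic regression the standard
summaries are \emph{coresets}, which are weighted subsets of the rows whose weighted loss satisfies
eqn.~\eqref{eq:approx}. Their size grows with $1/\eps$ and with the following quantity, which is large
for nearly separable data.

\begin{definition}[Complexity measure \cite{MSSW18}]
Let $\mathbf{D}_\y=\operatorname{diag}(\y)$, and let $v^+$ and $v^-$ be the positive and negative parts
of a vector $v$. Then
\[
  \mu_\y(\X)=\sup_{\beta:\ \X\beta\ne0}
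  \frac{\|(\mathbf{D}_\y\X\beta)^+\|_1}{\|(\mathbf{D}_\y\X\beta)^-\|_1}.
\]
\end{definition}

The main theorem of Dexter, Drineas, and Khanna \cite{DDK24} limits every kind of summary. It assumes
that $\eps$ is below a small constant, $d=\Omega(\log 1/\eps)$, and $n=\Omt(d/\eps^2)$. It states that
a data structure which, with probability $2/3$, satisfies eqn.~\eqref{eq:approx} for all $\beta$ needs
$\Omt(d/\eps^2)$ bits, even for inputs with $O(\log nd)$-bit entries and $\mu_\y(\X)=O(1)$. Our aim is
a short proof of this theorem from first principles.

\subsection{Our contributions}

\begin{itemize}
\item We reprove the $\Omt(d/\eps^2)$ bound (Theorem~\ref{thm:main}). The only result we quote is
Hoeffding's inequality. The hard inputs have entries in $\{-1,0,1\}$, have $\mu_\y(\X)=1$, and need
fewer than $1/\eps^2$ rows. The bound persists when the data structure need only succeed on each fixed
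query.
\item We extend the argument to data of complexity $\mu$, obtaining $\Omt(d^2\mu/\eps^2)$ bits for the
for-all guarantee and $\Omt(d\mu/\eps^2)$ bits for the for-each guarantee (Theorem~\ref{thm:mu}). This
contains the second lower bound of \cite{DDK24}, namely $\Omt(d\mu)$ for constant $\eps$. It also
answers their questions about the joint dependence on $\mu$ and $\eps$ and about a gap of a factor $d$.
\item We deduce that coresets need $\Omt(d\mu/\eps^2)$ rows (Corollary~\ref{cor:coreset}).
\end{itemize}

\subsection{Related Work}

Coresets governed by $\mu_\y(\X)$ were introduced by Munteanu et al.\ \cite{MSSW18} and improved in
\cite{MMR21,WY23}. Munteanu and Omlor \cite{MO24} showed that $\Ot(d\mu/\eps^2)$ rows suffice, which
amounts to $\Ot(d^2\mu/\eps^2)$ bits.

The proof in \cite{DDK24} passes from logistic loss to ReLU loss to $\|\X\beta\|_1$, and then invokes
the lower bound of Li, Wang, and Woodruff \cite{LWW21}, where the difficulty lies. That bound encodes
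a message in the \emph{weights} of the points of a cube. To decode it, one diagonalizes the matrix
$(|\langle u,v\rangle|)_{u,v\in\{-1,1\}^k}$, estimates the alternating binomial sum that gives its
middle eigenvalues, truncates the spectrum, orthogonalizes a large set of rows, and checks that the
resulting weights can be made positive. Li \cite{Li26} recently raised the for-all bound for $\ell_p$
subspace sketches to $\Omt(d^2/\eps^2)$. Like ours, his construction has separate columns for a cube
and for the message, and is decoded with paired queries and Parseval's identity. It also needs an
eigenvalue estimate, norm bounds for random matrices, an embedding of $\ell_2$ into $\ell_p$, and
Markov's inequality for polynomials. Through the reduction of \cite{DDK24}, his construction already
gives the for-all part of Theorem~\ref{thm:mu} when $\mu=1$ and $n=\Omt(d/\eps^4)$. Both
\cite{LWW21} and \cite{Li26} treat all $p\ge1$ other than even integers. We avoid their analytic tools
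by using the piecewise linearity that is special to $p=1$.

Our approach follows the reconstruction attacks of data privacy, which began with Dinur and Nissim
\cite{DN03}. Recovering bits from noisy parity sums through Parseval's identity is the attack of Dwork
and Yekhanin \cite{DY08}. Placing a secret column next to known columns, so that a sum over rows
becomes linear in the secret, is due to Kasiviswanathan et al.\ \cite{KRSU10,KRS13}. Liberty et al.\
\cite{LMTU16} used such attacks with many secret columns to bound the size of itemset sketches.
Splitting a parity into level sets of a linear form is a classical device for threshold circuits (see,
e.g., \cite{HMPST93}). From \cite{DDK24} we borrow three ideas: scaling the query to reach ReLU loss,
controlling $\mu_\y(\X)$ with a rescaled negative copy of the data, and silencing rows with a bias
term. The cube and the block-diagonal repetition appear in \cite{LWW21}.

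\subsection{Notation}

Negating a row together with its label changes neither $\cL$ nor $\mu_\y(\X)$, so we take every label
to be $-1$. We write $\log$ for $\log_2$, $[r]$ for $\{1,\dots,r\}$, and $e_j$ for a standard basis
vector. Throughout, $\lambda=\log(1/\eps)$ and $\eps_0=2^{-18}$, so that $600\eps\lambda^2\le1$
whenever $0<\eps\le\eps_0$. The symbols $\Ot$ and $\Omt$ hide powers of $\log(nd\mu/\eps)$.

A data structure of $s$ bits maps $\X$ to a state in $\{0,1\}^s$ and answers queries from that state.
Both steps may use unlimited time and a shared random seed, which is not counted in $s$. The structure
is \emph{for-all} if, on each input, eqn.~\eqref{eq:approx} holds for all $\beta$ simultaneously with
probability at least $2/3$. It is \emph{for-each} if, on each input and for each fixed $\beta$,
eqn.~\eqref{eq:approx} holds with probability at least $2/3$.

\section{Space complexity lower bounds}

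Far from the origin, logistic loss behaves like the ReLU loss
\[
  \cR(\beta;\X)=\sum_{i=1}^n\max\{\mathbf{x}_i^T\beta,0\}.
\]
The complexity measure is the supremum of $\cR(\beta;\X)/\cR(-\beta;\X)$, and appending zero rows
affects neither $\cR$ nor $\mu_\y(\X)$. Both of our bounds come from many inputs whose ReLU losses can
be told apart. The next lemma is the routine counting step, and is proved in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:count}
Let $0<\eps<1$ and $U\ge1$, let $\cQ\subset\R^d$ be finite, and let $\X_B\in\R^{n\times d}$ be matrices
indexed by $B\in\{0,1\}^M$. Suppose that:
\begin{enumerate}
\item[(a)] $\cR(\beta;\X_B)\le U$ for all $B$ and all $\beta\in\cQ$;
\item[(b)] if $B$ and $B'$ differ in at least $M/4$ positions, then
$\Delta(\beta)=\cR(\beta;\X_B)-\cR(\beta;\X_{B'})$ satisfies $|\Delta(\beta)|>4\eps U$ for some
$\beta\in\cQ$.
\end{enumerate}
Then a for-all data structure for the logistic loss of these inputs has at least $M/6-1$ bits. For a
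for-each data structure, the bound is smaller by a factor $O(\log(2|\cQ|))$.
\end{lemma}

\subsection{The lower bound for $\mu_\y(\X)=1$}

The proof is driven by the following identity, valid for every integer $a$ and every $b\in\{0,1\}$:
\begin{equation}\label{eq:second}
  |a+b|+|a-b|=2|a|+2b\cdot\mathbf{1}[a=0].
\end{equation}
It holds because the absolute value is linear on $[a-1,a+1]$ unless $a=0$. We will attach bits to each
point $x$ of a cube and take $a=u^Tx-t$. Two queries then reveal the sum of the bits on the slice
$\{x:u^Tx=t\}$. Such sums detect every vector of large norm.

\begin{lemma}\label{lem:slice}
For every real vector $z$ indexed by $\{0,1\}^k$, there are $u\in\{0,1\}^k$ and $t\in\{0,\dots,k\}$
with
\[
  \Bigl|\sum_{x:\ u^Tx=t}z_x\Bigr|\ge\frac{\|z\|_2}{k+1}.
\]
\end{lemma}

\begin{proof}
For uniform $u\in\{0,1\}^k$, the signs $(-1)^{u^Tx}$ are orthonormal, so
$\mathbb{E}_u\bigl(\sum_x(-1)^{u^Tx}z_x\bigr)^2=\|z\|_2^2$. Hence some $u$ satisfies
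\[
  \|z\|_2\le\Bigl|\sum_x(-1)^{u^Tx}z_x\Bigr|\le\sum_{t=0}^k\Bigl|\sum_{x:\ u^Tx=t}z_x\Bigr|.
\]
Take the largest of the $k+1$ terms.
\end{proof}

\begin{theorem}\label{thm:main}
Let $0<\eps\le\eps_0$, $d\ge4\log(1/\eps)$, and $n\ge2$. A for-all data structure for logistic loss on
$n\times d$ inputs needs
\[
  \Omega\Bigl(d\cdot\min\Bigl\{n,\ \frac{1}{\eps^2\log^4(1/\eps)}\Bigr\}\Bigr)
\]
bits, even if $\X$ has entries in $\{-1,0,1\}$ and $\mu_\y(\X)=1$. For a for-each data structure, the
bound is smaller by a factor $O(\log(d/\eps))$. In particular, both need $\Omt(d/\eps^2)$ bits when
$n=\Omt(1/\eps^2)$.
\end{theorem}

\begin{proof}
Let $N=2^k$ be the largest power of two that is at most $\min\{n/2,(40\eps\lambda^2)^{-2}\}$. Then
$k+1\le2\lambda$, so $m=d-k-1\ge d/2$.

Take any $B\in\{0,1\}^{N\times m}$, with rows $B_x$ indexed by $x\in\{0,1\}^k$. Let $\X_B$ consist of
the $2N$ rows
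\[
  \pm(x,\,1,\,B_x),\qquad x\in\{0,1\}^k,
\]
and $n-2N$ zero rows. By symmetry, $\mu_\y(\X_B)=1$. Let $\cQ$ consist of the vectors
$\beta^\pm=(u,\,-t,\,\pm e_j)$ with $u\in\{0,1\}^k$, $t\in\{0,\dots,k\}$, and $j\in[m]$. Condition (a)
of Lemma~\ref{lem:count} holds because
\[
  \cR(\beta^\pm;\X_B)=\sum_x\bigl|u^Tx-t\pm B_{xj}\bigr|\le(k+1)N=:U.
\]

For condition (b), suppose that $B$ and $B'$ differ in at least a quarter of their entries. Then some
column $z$ of $B-B'$, say the $j$-th, has $\|z\|_2\ge\sqrt N/2$. Apply eqn.~\eqref{eq:second} to each
$x$. The terms $2|u^Tx-t|$ are the same for $B$ and $B'$, so
\[
  \Delta(\beta^+)+\Delta(\beta^-)=2\sum_{x:\ u^Tx=t}z_x .
\]
With $u$ and $t$ from Lemma~\ref{lem:slice}, one of these two queries has
\[
  |\Delta(\beta)|\ge\frac{\sqrt N}{2(k+1)}>4\eps U,
\]
since $8\eps(k+1)^2\sqrt N\le32\eps\lambda^2\sqrt N<1$. The theorem follows from Lemma~\ref{lem:count}
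with $M=Nm\ge Nd/2\ge36$ and $\log(2|\cQ|)=O(\log(d/\eps))$.
\end{proof}

This proves the main theorem of \cite{DDK24}. The constant $4$ in the hypothesis on $d$ can be replaced
by any positive constant if we use a larger alphabet; see Appendix~\ref{app:proofs}.

\subsection{An $\Omt(d^2\mu/\eps^2)$ lower bound}

Two changes to the construction give the stronger bound. First, we place $r$ cubes in disjoint blocks
of columns and query all of them at once. Second, we make positive values $\mu$ times as costly as
negative ones. Each block can then hold nearly $\mu$ copies of the cube, because a query can select
one copy and push the others to the cheap side.

\begin{lemma}\label{lem:mu}
Let $k,\ell\ge0$ and $r,m,\mu\ge1$ be integers, let $N=2^k$, and let $\eps>0$. Assume that
\[
  (\ell+1)2^\ell\le\mu\qquad\text{and}\qquad128\,\eps(k+1)^2\sqrt N<1.
\]
Then the hypotheses of Lemma~\ref{lem:count} hold, with $M=mr2^\ell N$ and
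$|\cQ|\le2m\bigl(2^\ell N(k+1)+1\bigr)^r$, for a family of matrices with $2r2^\ell N$ rows,
$r(k+\ell+1)+m$ columns, entries in $\{-1,0,\mu\}$, and complexity exactly $\mu$.
\end{lemma}

\begin{proof}
\textbf{Inputs.} Let $B$ be a binary matrix with $m$ columns and rows indexed by
$(g,v,x)\in[r]\times\{0,1\}^\ell\times\{0,1\}^k$. The matrix $\Y_B$ has $r$ blocks of $k+\ell+1$
columns, followed by the columns of $B$. Its row $(g,v,x)$ has $(v,x,1)$ in block $g$ and zeros in the
other blocks. Set
\[
  \X_B=\begin{bmatrix}\mu\Y_B\\-\Y_B\end{bmatrix},
  \qquad \phi(a)=\mu\max\{a,0\}+\max\{-a,0\},
\]
so that $\cR(\beta;\X_B)=\sum_i\phi((\Y_B\beta)_i)$. Since $|a|\le\phi(a)\le\mu|a|$, the complexity is
at most $\mu$, and the all-ones vector $\beta$ attains this value. As in eqn.~\eqref{eq:second}, an
integer $a$ and a bit $b$ satisfy
\begin{equation}\label{eq:second-mu}
  \phi(a+b)+\phi(a-b)=2\phi(a)+(\mu+1)\,b\cdot\mathbf{1}[a=0].
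\end{equation}

\textbf{Queries.} The coordinates of $\beta$ in block $g$ specify an affine function $h_g(v,x)$. We
allow either the constant $h_g=-1$, in which case the block is \emph{off}, or
\begin{equation}\label{eq:h}
  h_g(v,x)=u^Tx-t-(k+1)\operatorname{dist}(v,w),
\end{equation}
where $u\in\{0,1\}^k$, $t\in\{0,\dots,k\}$, and $w\in\{0,1\}^\ell$ may depend on $g$. Here
$\operatorname{dist}$ is Hamming distance, which is affine in $v\in\{0,1\}^\ell$ for fixed $w$. The
function in eqn.~\eqref{eq:h} is at most $-1$ when $v\ne w$, so it vanishes exactly when $v=w$ and
$u^Tx=t$. The last $m$ coordinates of the query $\beta^\pm$ are $\pm e_j$. This defines a set $\cQ$ of
the stated size, and
\[
  \cR(\beta^\pm;\X_B)=\sum_{g,v,x}\phi\bigl(h_g(v,x)\pm B_{(g,v,x),j}\bigr).
\]

\textbf{Condition (a).} A block that is off contributes at most $2\cdot2^\ell N\le2\mu N$. In any other
block, each of the $N$ rows with $v=w$ contributes at most $\mu(k+1)$. For the rows with $v\neq w$, the
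argument of $\phi$ lies in $[-(k+1)(\ell+1),0]$, so together they contribute at most
$2^\ell N(k+1)(\ell+1)\le\mu(k+1)N$. We may therefore take $U=2r\mu(k+1)N$.

\textbf{Condition (b).} Let $z$ be a column of $B-B'$, say the $j$-th, in which at least a quarter of
the entries are nonzero. By eqn.~\eqref{eq:second-mu},
\[
  \Delta(\beta^+)+\Delta(\beta^-)=(\mu+1)\sum_{g=1}^rS_g,
  \qquad\text{where } S_g=\sum_{(v,x):\ h_g(v,x)=0}z_{(g,v,x)}.
\]
Let $\rho_g$ be the fraction of the entries $z_{(g,\cdot,\cdot)}$ that are nonzero, so that
$\sum_g\rho_g\ge r/4$. For each $g$, choose $w$ such that $z_{(g,w,\cdot)}$ has at least $\rho_gN$
nonzero entries, and choose $u,t$ by applying Lemma~\ref{lem:slice} to this vector. Then
\[
  |S_g|\ge\frac{\sqrt{\rho_gN}}{k+1}\ge\frac{\rho_g\sqrt N}{k+1}.
\]
Either the positive or the negative $S_g$ carry at least half of $\sum_g|S_g|$. Keep those blocks and
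turn the others off, which makes their $S_g$ zero. Now $|\sum_gS_g|\ge r\sqrt N/(8(k+1))$, so one of
$\beta^\pm$ has
\[
  |\Delta(\beta)|\ge\frac{\mu r\sqrt N}{16(k+1)}>8\eps r\mu(k+1)N=4\eps U. \qedhere
\]
\end{proof}

It remains to choose the parameters.

\begin{theorem}\label{thm:mu}
Let $0<\eps\le\eps_0$, let $\mu\ge1$ be an integer, and let $d\ge4\log(\mu/\eps)$. Consider $n\times d$
inputs with entries in $\{-1,0,\mu\}$ and $\mu_\y(\X)=\mu$. If $n\ge d\mu/\eps^2$, a for-all data
structure for logistic loss needs
\[
  \Omega\Bigl(\frac{d^2\mu}{\eps^2\log^4(1/\eps)\log^2(\mu/\eps)}\Bigr)
\]
bits. If $n\ge\mu/\eps^2$, a for-each data structure needs $\Omt(d\mu/\eps^2)$ bits.
\end{theorem}

\begin{proof}
Put $\Lambda=\log(\mu/\eps)$. Let $N=2^k$ be the largest power of two that is at most
$(600\eps\lambda^2)^{-2}$. Then $k+1\le2\lambda$ and $128\eps(k+1)^2\sqrt N\le512/600<1$. Let $\ell$ be
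the largest integer with $(\ell+1)2^\ell\le\mu$. Then $2^\ell\ge\mu/(2\Lambda)$ and
$k+\ell+1\le2\Lambda$.

For an integer $r$ with $1\le r\le d/(4\Lambda)$, set $m=d-r(k+\ell+1)\ge d/2$. Lemma~\ref{lem:mu} gives
matrices with $d$ columns and at most $r\mu/\eps^2$ rows, which we pad with zero rows, and
\[
  M=mr2^\ell N=\Omega\Bigl(\frac{rd\mu}{\eps^2\lambda^4\Lambda}\Bigr),\qquad M\ge36.
\]
For the for-all bound, apply Lemma~\ref{lem:count} with $r=\lfloor d/(4\Lambda)\rfloor$. For the
for-each bound, apply it with $r=1$, where $\log(2|\cQ|)=O(\log(d\mu/\eps))$.
\end{proof}

As in \cite{DDK24}, we take the weights of a coreset to have $O(\log nd)$ bits.

\begin{corollary}\label{cor:coreset}
Under the hypotheses of the for-all bound in Theorem~\ref{thm:mu}, there is an input with
$\mu_\y(\X)=\mu$ for which every coreset satisfying eqn.~\eqref{eq:approx} for all $\beta$ has
$\Omt(d\mu/\eps^2)$ rows.
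\end{corollary}

\begin{proof}
If every such input had a coreset with at most $q$ rows, then storing its rows and weights would give a
for-all data structure of $O(qd\log nd)$ bits. Now apply Theorem~\ref{thm:mu}.
\end{proof}

In this range of parameters, the coresets of \cite{MO24} are therefore optimal up to logarithmic
factors, both in rows and in bits.

\section{Future work}

We have not tried to optimize the logarithmic factors. The loss of $\log^4(1/\eps)$ in
Theorem~\ref{thm:main} has two sources: a parity splits into $k+1$ slices, and each row can contribute
$k+1$ to the loss. A different point set might reduce both. Our argument also leaves open the joint
dependence on $\mu$ and $\eps$ when $d$ is much smaller than $\log(\mu/\eps)$. Finally, it would be
interesting to know whether $\Ot(d\mu/\eps^2)$ bits suffice for the for-each guarantee.

\appendix

\section{Preliminaries}

We use Hoeffding's inequality \cite{Hoe63} in this form. If $Z$ is a sum of $p$ independent
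$\{0,1\}$-valued random variables and $\delta>0$, then each of the events
$Z\ge\mathbb{E}Z+\delta p$ and $Z\le\mathbb{E}Z-\delta p$ has probability at most $e^{-2\delta^2p}$.

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $\tau=2n/\eps$. Since $0\le\ln(1+e^a)-\max\{a,0\}\le1$ for every real $a$, we have
$0\le\cL(\tau\beta)/\tau-\cR(\beta;\X_B)\le\eps/2$. So if $\beta\in\cQ$ and eqn.~\eqref{eq:approx} holds
at $\tau\beta$, condition (a) gives
\begin{equation}\label{eq:additive}
  \bigl|\cLt(\tau\beta)/\tau-\cR(\beta;\X_B)\bigr|\le\eps(U+\eps/2)+\eps/2\le2\eps U.
\end{equation}

Consider a for-all structure of $s$ bits. By averaging, we can fix the seed so that at least two thirds
of the strings $B$ are \emph{good}, meaning that eqn.~\eqref{eq:additive} holds for all $\beta\in\cQ$.
Two good strings with the same state receive the same answers, so by (b) they differ in fewer than
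$M/4$ positions. By Hoeffding's inequality, a Hamming ball of radius $M/4$ contains at most an
$e^{-M/8}$ fraction of all strings. Hence $2^se^{-M/8}\ge2/3$, which gives $s\ge M/6-1$.

Given a for-each structure, let $p$ be the least odd integer with $p\ge18\ln(3|\cQ|)$. Store $p$
independent copies and return their median. By Hoeffding's inequality, a fixed query now fails with
probability at most $e^{-p/18}\le1/(3|\cQ|)$. Thus all queries in $\tau\cQ$ succeed together with
probability at least $2/3$. The previous paragraph used nothing more, so $ps\ge M/6-1$.
\end{proof}

\begin{proof}[Theorem~\ref{thm:main} when $d\ge c\log(1/\eps)$ for a fixed $c>0$]
Here the threshold for $\eps$, the implied constants, and the size of the integer entries depend on
$c$. Let $q=\lceil2^{8/c}\rceil$, and let $u$ and $x$ range over $\{0,\dots,q-1\}^k$. Then $u^Tx$ lies
in $\{0,\dots,K-1\}$, where $K=k(q-1)^2+1$, and we let $t$ range over this set. The characters
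$e^{2\pi i\,u^Tx/q}$ are orthonormal and constant on slices, so Lemma~\ref{lem:slice} holds with $K$ in
place of $k+1$.

Let $N=q^k$ be the largest power of $q$ that is at most $\min\{n/2,(40q^4\eps\lambda^2)^{-2}\}$. Then
$k\le2\lambda/\log q\le d/4$, so $m=d-k-1\ge d/2$ for small $\eps$. Also $K\le2q^2\lambda$, so
$8\eps K^2\sqrt N<1$. The proof of Theorem~\ref{thm:main} now applies with $U=KN$ and separation
$\sqrt N/(2K)$.
\end{proof}

\end{document}
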